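\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Torsion in the complex bordism of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of $p$-rank $r$. We settle the question of whether
$BP_*(BG)$ has projective dimension $r$, as it does when $G$ is elementary
abelian. The dimension is always at least $r$, but equality fails at every
prime: there are $p$-groups of rank at most $4k+2$ for which it is at least
$k^2-1$. Both results are proved by constructing local cohomology classes that
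come from the fiber of chromatic localization.
\end{abstract}

\maketitle

\section*{Introduction}

Free actions of a finite group $G$ on stably complex manifolds are classified up
to bordism by $MU_*(BG)$. At a prime $p$, this is determined by $BP_*(BG)$, a
module over
\[
BP_*=\Z_{(p)}[v_1,v_2,\dotsc].
\]
Two basic invariants of this module are its projective dimension $\pd BP_*(BG)$
and the set of ideals $I_n=(p,v_1,\dotsc,v_{n-1})$ that occur as annihilators of
its elements.

The classical calculations tie these invariants to the \textbf{$p$-rank} of $G$,
the largest $r$ for which $G$ contains $(\Z/p)^r$. Landweber~\cite{La71} proved
that $MU_*(BG)$ has projective dimension at most one precisely when $G$ has
periodic cohomology, that is, rank at most one at every prime. The Conner--Floyd
conjecture, proved in~\cite{RW,Mi}, says that the class of the $r$-torus in
$BP_*(B(\Z/p)^r)$ has annihilator $I_r$. Johnson and Wilson~\cite{JW85} showed
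that this module has projective dimension exactly $r$. These results raise the
following question.
\begin{center}
\emph{Is $\pd BP_*(BG)$ equal to the $p$-rank of $G$ for every finite group $G$?}
\end{center}
We have not traced its first appearance in print, and we know of no earlier
answer. Even the case of $\Z/2^e\times\Z/2^e$ was posed as a problem by
Gonz\'alez~\cite{Go}.

Hovey and Strickland~\cite{HS}
identified the derived functors of torsion in $BP_*BP$-comodules with local
cohomology, and showed that these compute the $BP$-homology of the fiber $C_nX$
of the localization $X\to L_nX$. In this language, we bound projective dimension
from below by showing that $C_{n-1}BG\to BG$ is nonzero in $BP$-homology. The
first outcome is that half of the expected equality always holds.

\begin{main}\label{main-A}
Let $G$ be a finite group of $p$-rank $r$. For each $n$ with $1\leq n\leq r$,
some element of $BP_*(BG)$ has annihilator $I_n$. Moreover
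$\pd BP_*(BG)\geq r$.
\end{main}

The other half is false, and no linear function of the rank can repair it.

\begin{main}\label{main-B}
Let $p$ be any prime, let $k\geq2$, and put $m=k^2-1$. There is a $p$-group $G$
of class two, order $p^{2k^2+8k+4}$ and rank at most $4k+2$ with the following
properties.
\begin{enumerate}
\item There is a class $z\in BP_m(BG)$ whose annihilator is exactly $I_m$.
\item The image of $z$ in $BP_*(L_{m-1}BG)$ is zero.
\item Both $BP_*(BG)$ and $MU_*(BG)$ have projective dimension at least $m$.
\end{enumerate}
\end{main}

For example, $k=5$ gives a group of rank at most $22$ with projective dimension
at least $24$. In general $z$ has the dimension and annihilator of an $m$-torus
with a free action of $(\Z/p)^m$, although the rank of $G$ is at most about
$4\sqrt m$.

To find $z$ we must show that a certain nilpotent class in $H^*(G;\F_p)$ is
nonzero. Restriction to elementary abelian subgroups cannot detect it, and we use
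the following result instead. Let $V$ be a finite $\F_p$-vector space with
alternating forms $c=(c_1,\dotsc,c_\ell)$. Choose a bilinear map
$b\colon V\times V\to\F_p^\ell$ with $b(v,v')-b(v',v)=c(v,v')$. Let $G(c)$ be the
set $(\Z/p^2)^\ell\times V$ with product
\[
(a,v)(a',v')=(a+a'+p\,b(v,v'),\;v+v').
\]
Put $\overline V=V\otimes\overline{\F}_p$, with Frobenius map
$F(v\otimes\lambda)=v\otimes\lambda^p$. Call $\xi\in\overline V$
\textbf{isotropic to order $m$} if $\xi,F\xi,\dotsc,F^m\xi$ are linearly
independent and $c(F^i\xi,\xi)=0$ for $1\leq i\leq m$.

Let $S\subseteq H^*(V;\F_p)$ be the subring generated by the Bocksteins of
one-dimensional classes if $p$ is odd, and the whole ring if $p=2$. In both cases
we regard elements of $S$ as polynomial functions on $\overline V$.

\begin{main}\label{main-C}
Suppose $\xi$ is isotropic to order $m\geq1$. Let $\zeta\in S$ be homogeneous of
cohomological degree at most $2p^m$, with $\zeta(\xi)\neq0$. Then the inflation
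of $\zeta$ to $H^*(G(c);\F_p)$ is nonzero.
\end{main}

The rank of $G(c)$ is controlled by isotropic subspaces defined over $\F_p$,
whereas Theorem~\ref{main-C} needs only a vector defined over $\overline{\F}_p$.
Theorem~\ref{main-B} comes from forms for which these two conditions are very far
apart.

Several ingredients are due to others. The use of annihilators and Milnor
operations to estimate projective dimension is classical; see~\cite{JW73,RW}.
The closest work to Theorem~\ref{main-A} that we know is that of Greenlees and
Strickland~\cite{GSt}, who relate the rank to local cohomology of Morava
$E$-theory at the augmentation ideal. For a single form, the equations
$c(F^i\xi,\xi)=0$ appear in the work of Quillen~\cite{Qu} and
Tezuka--Yagita~\cite{TY} on extraspecial groups. We pass from one form to many by
a vanishing line argument modeled on the second step in the proof of the
nilpotence theorem~\cite{DHS}. Finally, random alternating forms were used by
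Ol'shanskii~\cite{Ol} to build groups of small rank; see also~\cite{BGH}. Our
addition is that his count still works after prescribing a vector that is
isotropic to high order.

Ordinary homology and cohomology have coefficients in $\F_p$ unless others are
shown. A space $X$ is identified with the $p$-localization of $\Sigma^\infty X_+$
when a spectrum is called for.

\section{Torsion and the functor $C_n$}\label{sec-torsion}

We begin by explaining how chromatic localization bounds projective dimension. We
then give a cohomological criterion under which the bound applies. Fix $n\geq1$.

Recall that $L_n$ is localization with respect to $E(n)$, and that $L_n$ and
$C_n$ are smashing~\cite[Theorem~7.5.6]{Ra}. We need two results of Hovey and
Strickland. First, the derived functors of $v_{n-1}$-torsion in the category of
$BP_*BP$-comodules are the local cohomology groups $H^s_{I_n}$
\cite[Section~4]{HS}. Second, there is a spectral sequence of comodules
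\[
H^s_{I_n}(BP_*X)\Longrightarrow BP_*(C_{n-1}X),
\]
obtained by applying $C_{n-1}$ to a tower that realizes an injective
resolution~\cite[Section~5]{HS}. Its edge map factors the natural map to $BP_*X$.
So the subcomodule
\[
N_n(X)=\operatorname{image}\bigl(BP_*(C_{n-1}X)\to BP_*X\bigr)
\]
is contained in $H^0_{I_n}(BP_*X)$.

\begin{proposition}\label{prop-N}
Let $X$ be a spectrum, and let $E$ be Morava $E$-theory of height $n$.
\begin{enumerate}
\item[(a)] If $N_n(X)\neq0$, then $\pd BP_*X\geq n$.
\item[(b)] If $N_n(X)$ is not $v_n$-torsion, it contains an element with
annihilator $I_n$.
\item[(c)] $N_n(X)$ is $v_n$-torsion if and only if the map
$E_*(C_{n-1}X)\to E_*X$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The generators of $I_n$ form a regular sequence, so $H^s_{I_n}$ vanishes on
projective modules for $s<n$. If $BP_*X$ had a projective resolution of length
$j<n$, dimension shifting would embed $H^0_{I_n}(BP_*X)$ in $H^j_{I_n}$ of a
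projective module, which is zero. This proves~(a).

For~(b), Landweber~\cite{La79} shows that the radical of the annihilator of a
nonzero element in a comodule is one of the ideals $I_j$, and that this $I_j$ is
the annihilator of some element of the comodule. For an element of $N_n(X)$ that
is not $v_n$-torsion, we must have $j=n$.

The functor $E_*\otimes_{BP_*}(-)$ is exact on comodules, and it kills precisely
the $v_n$-torsion ones~\cite{HSc}. It takes $N_n(X)$ to the image of the map
in~(c), so (c) follows.
\end{proof}

For a space $X$ and classes $x_1,\dotsc,x_n\in H^1(X)$, put
\[
\Delta(x_1,\dotsc,x_n)=\det\bigl((\beta x_a)^{p^i}\bigr)_{1\leq a\leq n,\;0\leq i<n}.
\]
This has degree $D_n=2(p^n-1)/(p-1)$. The Milnor operations $Q_i$ are
derivations, with $Q_ix_a=(\beta x_a)^{p^i}$ and $Q_i\beta x_a=0$. Hence
\begin{equation}\label{eq-moore}
Q_0Q_1\dotsb Q_{n-1}(x_1\dotsb x_n)=\pm\Delta(x_1,\dotsc,x_n).
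\end{equation}

\begin{proposition}\label{prop-criterion}
If $\Delta(x_1,\dotsc,x_n)\neq0$ in $H^*(X)$, then $N_n(X)$ contains a class of
degree $n$ whose annihilator is $I_n$.
\end{proposition}

\begin{proof}
Let $P(n)=BP/(p,v_1,\dotsc,v_{n-1})$, so that $P(n)_*X$ is a module over
$BP_*/I_n$. Composing the boundary maps of the cofiber sequences that define
$P(n)$ gives a $BP$-linear map
\[
\delta\colon P(n)\to\Sigma^{D_n-n}BP.
\]
We use the standard fact that, under the Thom maps to $H\F_p$, it covers a unit
multiple of $Q_0\dotsb Q_{n-1}$. (The pullback along $\delta$ of the Thom class
is nonzero and is killed by each $Q_i$. The module $H^*P(n)$ is free over the
exterior algebra on $Q_0,\dotsc,Q_{n-1}$, so this determines the pullback up to a
unit.)

Choose $w\in H_{D_n}(X)$ pairing nontrivially with $\Delta(x_1,\dotsc,x_n)$. The
fiber of $P(n)\to H\F_p$ has no homotopy below degree $2p^n-2$, and
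$D_n\leq2p^n-2$. Thus $w$ lifts to $\widetilde w\in P(n)_{D_n}X$. Put
$z=\delta\widetilde w\in BP_nX$. Then $I_nz=0$. Since $P(n)$ is
$E(n-1)$-acyclic, $\delta\wedge X$ factors through a suspension of
$BP\wedge C_{n-1}X$, so $z\in N_n(X)$.

By~\eqref{eq-moore}, the image of $z$ in $H_n(X)$ pairs nontrivially with
$x_1\dotsb x_n$. So the map $X\to(B\Z/p)^{\wedge n}$ defined by the $x_a$ takes
$z$ to a generator of the bottom group
$\widetilde{BP}_n((B\Z/p)^{\wedge n})\cong\Z/p$. This generator has annihilator
$I_n$ by the Conner--Floyd conjecture~\cite{RW,Mi}. Hence the annihilator of $z$
is no larger than $I_n$.
\end{proof}

\section{The lower bound}\label{sec-lower}

Proposition~\ref{prop-criterion} applies directly to $X=B(\Z/p)^n$. The class it
produces may die in a larger group, so to prove Theorem~\ref{main-A} we use the
transfer in place of the inclusion.

\begin{proof}[Proof of Theorem~\ref{main-A}]
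Let $A\leq G$ be elementary abelian of rank $n$, and let $E$ be Morava $E$-theory
of height $n$. For a finite group $H$, write $E^{BH}$ for the function spectrum.
The norm map
\[
E\wedge BH\to E^{BH}
\]
is a map of $E^{BH}$-modules and a $K(n)$-equivalence~\cite{GSa,HSa}. Its source
and target are $E(n)$-local, so its cofiber is $E(n-1)$-local. It therefore
becomes an equivalence after applying $C_{n-1}$, and we obtain a map of
$E^{BH}$-modules
\[
\phi_H\colon C_{n-1}E^{BH}\simeq E\wedge C_{n-1}BH\to E\wedge BH.
\]
By Proposition~\ref{prop-N}, it is enough to show that $\pi_*\phi_G\neq0$. We
know that $\pi_*\phi_A\neq0$, by Propositions~\ref{prop-N}(c)
and~\ref{prop-criterion}.

The norm maps carry the transfer $E\wedge BG\to E\wedge BA$ to the restriction
$E^{BG}\to E^{BA}$. Thus
\[
\operatorname{tr}\circ\,\phi_G=\phi_A\circ C_{n-1}(\operatorname{res}).
\]
Suppose $\pi_*\phi_G=0$. The unit $E\to E^{BA}$ factors through the restriction,
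so $\pi_*\phi_A$ vanishes on the image of $\pi_*C_{n-1}E$. But $E^*(BA)$ is free
over $E_*$, and so
\[
\pi_*C_{n-1}E^{BA}\cong E^*(BA)\otimes_{E_*}\pi_*C_{n-1}E.
\]
That image therefore generates the source of $\pi_*\phi_A$ as an
$E^*(BA)$-module. By linearity $\pi_*\phi_A=0$, a contradiction.
\end{proof}

\section{Local systems on $K(\Z,3)$}\label{sec-local}

We now prepare for Theorem~\ref{main-C} by studying a single alternating form.
To such a form we attach a finite complex of $\F_pV$-modules, and we show that
its support contains every vector that is isotropic to order $m$.

A \textbf{local system} on a connected space $X$ will mean a local system of
chain complexes over $\F_p$, or equivalently a module over $C_*(\Omega X)$. It is
\textbf{finite} if its fiber has finite-dimensional total homology. A finite
system $M$ has a dual $M^\vee$, and $H^*(X;M^\vee)$ is dual to $H_*(X;M)$.

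Finite systems on $BV$ are the objects of the bounded derived category of
$\F_pV$. For such a system $M$, let $\supp_VM\subseteq\overline V$ be the zero
set of the annihilator of the finitely generated $S$-module $H^*(V;M)$. Away from
the origin, we have
\begin{align}
\supp_V(M\otimes M')&=\supp_VM\cap\supp_VM',\label{eq-tensor}\\
\supp_WM&=\overline W\cap\supp_VM\quad\text{for }W\leq V.\label{eq-restrict}
\end{align}
For modules these are the theorems of Carlson and Avrunin--Scott;
see~\cite{AS} and~\cite[Chapter~5]{Be}. They extend to bounded complexes, since
every such complex is isomorphic to a module modulo perfect complexes~\cite{Ri}.

Let $Y=K(\Z,3)$ and $\Lambda=C_*(\Omega Y)$. The homology of $\Lambda$ is the
divided power algebra
\[
\Gamma=\bigotimes_{i\geq0}\F_p[\gamma_i]/(\gamma_i^p),\qquad|\gamma_i|=2p^i.
\]
Let $\Gamma(m)$ be the subalgebra generated by the $\gamma_i$ with $i\geq m$. Let
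$\Lambda_m=\tau_{<2p^m}\Lambda$ be the Postnikov truncation, regarded as a finite
local system on $Y$. Then $\Lambda_0=\F_p$, and the fiber of $\Lambda_m$ has
homology
\begin{equation}\label{eq-fiber}
\pi_*\Lambda_m\cong\Gamma\otimes_{\Gamma(m)}\F_p.
\end{equation}

We recall $H^*(Y)$, as computed by Cartan and Serre. Let $u_0$ be the fundamental
class. Put $u_{i+1}=P^{p^i}u_i$, with $P^j=Sq^{2j}$ when $p=2$, so that
$|u_i|=2p^i+1$.
\begin{itemize}
\item For $p$ odd, $H^*(Y)$ is exterior on the $u_i$ for $i\geq0$, tensored with
polynomial on the $\beta u_i$ for $i\geq1$. We let $R_m$ be the subalgebra
generated by $u_0,\dotsc,u_{m-1}$ and $\beta u_1,\dotsc,\beta u_m$.
\item For $p=2$, $H^*(Y)$ is polynomial on the $u_i$. We let $R_m$ be the
subalgebra generated by $u_0,\dotsc,u_{m-1}$.
\end{itemize}
In both cases $H^*(Y)$ is free over $R_m$.

\begin{lemma}\label{lem-universal}
As an $H^*(Y)$-module, $H^*(Y;\Lambda_m^\vee)\cong H^*(Y)\otimes_{R_m}\F_p$.
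\end{lemma}

\begin{proof}
By~\eqref{eq-fiber}, the bar spectral sequence takes the form
\[
\Ext_{\Gamma(m)}(\F_p,\F_p)\Longrightarrow H^*(Y;\Lambda_m^\vee).
\]
For $p$ odd, the $E_2$-term has an exterior generator of total degree $2p^i+1$
and a polynomial generator of total degree $2p^{i+1}+2$ for each $i\geq m$. For
$p=2$, it has a polynomial generator of total degree $2^{i+1}+1$ for each
$i\geq m$. So it has the same Poincar\'e series as $H^*(Y)\otimes_{R_m}\F_p$.

For $m=0$, this forces the spectral sequence to collapse. The map
$\Lambda_m\to\Lambda_0$ induces a surjection of $E_2$-terms. Hence the spectral
sequence collapses for every $m$, and $H^*(Y)\to H^*(Y;\Lambda_m^\vee)$ is onto.

The target is zero in degrees $1$ through $2p^m$, and also in degree $2p^m+2$. So
the generators of $R_m$ map to zero. The resulting surjection from
$H^*(Y)\otimes_{R_m}\F_p$ is an isomorphism by the count of Poincar\'e series.
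\end{proof}

Now let $c$ be one alternating form on $V$. Up to isomorphism, there is a unique
central extension of $V$ by the circle $\T$ with commutator pairing
$\exp(2\pi ic/p)$. Let $f_c\colon BV\to Y$ classify it.

Choose a basis $\{x_a\}$ of $H^1(V)$, and let $(c_{ab})$ be the matrix of $c$.
Put $t_a=\beta x_a$ for $p$ odd and $t_a=x_a$ for $p=2$, so that $S=\F_p[t_a]$.
Up to a sign, which we ignore, $f_c$ is the integral Bockstein of
$\sum_{a<b}c_{ab}x_ax_b$. Put
\[
\rho_i=\sum_{a,b}c_{ab}t_a^{p^i}t_b,\qquad\text{so that}\qquad
\rho_i(\xi)=c(F^i\xi,\xi).
\]
The Cartan formula gives
\begin{equation}\label{eq-pullback}
\begin{aligned}
f_c^*u_i&=\sum_{a,b}c_{ab}t_a^{p^i}x_b,\quad f_c^*\beta u_i=\rho_i
&&\text{for $p$ odd},\\
f_c^*u_i&=\rho_{i+1}&&\text{for $p=2$}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop-support}
If $\xi$ is isotropic to order $m$ for $c$, then
$\xi\in\supp_Vf_c^*\Lambda_m^\vee$.
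\end{proposition}

\begin{proof}
The form $c$ is the restriction of the nondegenerate form
\[
\bigl((v,\lambda),(v',\lambda')\bigr)\mapsto c(v,v')+\lambda(v')-\lambda'(v)
\]
on $V\oplus V^*$, and $\xi$ is still isotropic to order $m$ there.
By~\eqref{eq-restrict}, we may assume that $c$ is nondegenerate. The linear forms
$c(F^i\xi,-)$ for $0\leq i\leq m$ are then independent.

For a local system $M$ on $Y$, there is a natural map
\[
C^*(BV)\otimes_{C^*(Y)}C^*(Y;M)\to C^*(BV;f_c^*M).
\]
It is an equivalence for $M=\F_p$. It is therefore an equivalence for every
finite $M$, since $Y$ is simply connected. By Lemma~\ref{lem-universal} and
change of rings, the K\"unneth spectral sequence~\cite[IV.4]{EKMM} becomes a
strongly convergent spectral sequence of $S$-modules
\[
\Tor^{R_m}(H^*(V),\F_p)\Longrightarrow H^*(V;f_c^*\Lambda_m^\vee).
\]
Forget the internal grading, and localize at the maximal ideal
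$\mathfrak m\subset S$ of polynomials that vanish at $\xi$.

The polynomials $\rho_1,\dotsc,\rho_m$ lie in $\mathfrak m$. Their differentials
at $\xi$ are the independent forms $c(F^i\xi,-)$ for $1\leq i\leq m$. So they
form a regular sequence in $S_{\mathfrak m}$. When $p$ is odd,
$H^*(V)_{\mathfrak m}$ is the exterior algebra on the free
$S_{\mathfrak m}$-module with basis $\{x_a\}$. By~\eqref{eq-pullback}, the classes
$f_c^*u_0,\dotsc,f_c^*u_{m-1}$ reduce at $\xi$ to independent linear forms, so
they are part of a basis of this free module.

It follows in both cases that the localized $\Tor$ is concentrated in homological
degree zero, where it is a nonzero free module over
$S_{\mathfrak m}/(\rho_1,\dotsc,\rho_m)$. The localized spectral sequence
collapses, and so $H^*(V;f_c^*\Lambda_m^\vee)_{\mathfrak m}\neq0$.
\end{proof}

\section{The kernel of inflation}\label{sec-inflation}

In this section we prove Theorem~\ref{main-C}. We return to a list of forms
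$c=(c_1,\dotsc,c_\ell)$. The polynomials $\rho_i$ for the different forms need
not form a regular sequence together, so we cannot simply repeat the last
calculation. We combine the forms using~\eqref{eq-tensor} and a vanishing line
instead.

Let $\widetilde G$ be the central extension of $V$ by $\T^\ell$ with cocycle
$\exp(2\pi ib/p)$. There is a fiber sequence
\[
B\widetilde G\to BV\xrightarrow{f}Y^\ell,\qquad f=(f_{c_1},\dotsc,f_{c_\ell}).
\]
We embed $G(c)$ in $\widetilde G$ by $(a,v)\mapsto(\exp(2\pi ia/p^2),v)$.

\begin{lemma}\label{lem-finite}
The map $H^*(B\widetilde G)\to H^*(BG(c))$ is injective.
\end{lemma}

\begin{proof}
The cocycle takes values in $p$th roots of unity, so
$\chi_j(\lambda,v)=\lambda_j^p$ is a character of $\widetilde G$. The group $G(c)$
is the kernel of the surjection $(\chi_1^p,\dotsc,\chi_\ell^p)$ onto $\T^\ell$.
Thus $BG(c)\to B\widetilde G$ is a composite of circle bundles whose Euler
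classes are divisible by $p$. The Gysin sequences give the result.
\end{proof}

Let $M$ be the external tensor product of $\ell$ copies of $\Lambda_m$. This is a
finite local system on $Y^\ell$, and
\[
f^*M^\vee=f_{c_1}^*\Lambda_m^\vee\otimes\dotsb\otimes f_{c_\ell}^*\Lambda_m^\vee.
\]

\begin{proposition}\label{prop-nilpotent}
Suppose $\zeta\in H^D(V)$ maps to zero in $H^*(B\widetilde G)$, and
$D\leq2p^m$. Then every element of $H^*(V;f^*M^\vee)$ is killed by a power of
$\zeta$.
\end{proposition}

\begin{proof}
Let $C=f_!\F_p$ be the local system of fiberwise chains of $f$, whose fiber is
$C_*(B\widetilde G)$. The projection formula gives
\[
C_*(BV;f^*M)\simeq C\otimes_{\Lambda^{\otimes\ell}}M.
\]
By~\eqref{eq-fiber} and change of rings, we obtain a first quadrant spectral
sequence
\[
E^2_{s,t}=\Tor^{\Gamma(m)^{\otimes\ell}}_{s,t}(H_*B\widetilde G,\F_p)
\Longrightarrow H_{s+t}(V;f^*M),
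\]
which is natural in $C$. The augmentation ideal of $\Gamma(m)^{\otimes\ell}$
begins in degree $2p^m$. The reduced bar complex therefore shows that
$E^2_{s,t}=0$ for $t<2p^ms$. So every element of $H_q(V;f^*M)$ has filtration at
most $q/(2p^m+1)$.

The class $\zeta$ is a map $\F_p\to\Sigma^D\F_p$ of local systems on $BV$.
Applying $f_!$ gives a map $C\to\Sigma^DC$. On $H_*(B\widetilde G)$, this induces
cap product with the image of $\zeta$, which is zero. It therefore induces zero on
$E^2$, and hence on $E^\infty$. On the abutment it induces cap product with
$\zeta$, which must then lower the filtration by at least one. Consequently, cap
product with $\zeta^i$ kills $H_q(V;f^*M)$ whenever $i(2p^m+1)>q$.

Dually, if $\alpha\in H^j(V;f^*M^\vee)$, then $\zeta^i\alpha=0$ whenever
$i(2p^m+1)>j+iD$. This holds for large $i$ because $D\leq2p^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-C}]
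By Proposition~\ref{prop-support} and~\eqref{eq-tensor}, the point $\xi$ lies in
the support of $f^*M^\vee$. If $\zeta$ inflated to zero in $H^*(G(c))$, it would
vanish in $H^*(B\widetilde G)$ by Lemma~\ref{lem-finite}. By
Proposition~\ref{prop-nilpotent}, it would then vanish on that support. This
contradicts $\zeta(\xi)\neq0$.
\end{proof}

\section{Groups of small rank}\label{sec-groups}

It remains to choose the forms. We want a vector that is isotropic to high order,
while every isotropic subspace defined over $\F_p$ is small. The next lemma shows
that the first requirement places no constraint on what happens on any one small
rational subspace.

\begin{lemma}\label{lem-forms}
Let $m,w\geq1$, and let $V$ have dimension $d=2m+2w$. There are a vector
$\xi\in\overline V$ and an $\F_p$-vector space $\mathcal C$ of alternating forms
on $V$ with the following properties.
\begin{enumerate}
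\item[(a)] $\xi$ is isotropic to order $m$ for every form in $\mathcal C$.
\item[(b)] For each subspace $W\leq V$ of dimension $w$, restriction maps
$\mathcal C$ onto the space of alternating forms on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $V$ with the subfield $\F_{p^d}$ of $\overline{\F}_p$. The linear forms
\[
z_i(v\otimes\lambda)=v^{p^i}\lambda,\qquad i\in\Z/d,
\]
are a basis for the dual of $\overline V$. Let $\{e_i\}$ be the dual basis. Since
$z_{i+1}(F\eta)=z_i(\eta)^p$ for all $\eta\in\overline V$, we have
$Fe_i=e_{i+1}$.

Let $\overline{\mathcal C}$ consist of the alternating forms $c$ on $\overline V$
with $c(e_i,e_{i+j})=0$ for all $i$ and all $1\leq j\leq m$. This space is stable
under Frobenius, so it equals $\mathcal C\otimes\overline{\F}_p$ for a space
$\mathcal C$ of forms over $\F_p$. Then~(a) holds with $\xi=e_0$.

For~(b), we claim that any $w$ consecutive forms $z_i$ restrict to a basis for
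the dual of $\overline W$. Otherwise, after taking a $p$-power root of a linear
relation, we would obtain a nonzero polynomial $\sum_{i<w}a_iv^{p^i}$ vanishing
at all $p^w$ elements of $W$. This is impossible, as its degree is at most
$p^{w-1}$.

Now $\overline{\mathcal C}$ contains $z_i\wedge z_j$ whenever
\[
0\leq i<w\qquad\text{and}\qquad m+w\leq j<m+2w,
\]
because then $m+1\leq j-i\leq d-m-1$. By the claim, each of these two ranges of
indices gives a basis for the dual of $\overline W$. So these forms span all the
alternating forms on $\overline W$. Surjectivity over $\overline{\F}_p$ implies
surjectivity over $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-B}]
Apply Lemma~\ref{lem-forms} with $m=k^2-1$ and $w=2k+1$, so that $d=2k^2+4k$. Put
$\ell=2k+2$, and choose $c_1,\dotsc,c_\ell$ independently and uniformly from
$\mathcal C$.

By Lemma~\ref{lem-forms}(b), a given subspace $W$ of dimension $w$ is isotropic
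for all the $c_j$ with probability $p^{-\ell w(w-1)/2}$. The number of such
subspaces is at most
\[
p^{w(d-w)}\prod_{i\geq1}(1-p^{-i})^{-1}<4p^{w(d-w)}.
\]
We have
\[
\ell w(w-1)/2-w(d-w)=w(2k^2+2k)-w(2k^2+2k-1)=w,
\]
and $4p^{-w}<1$. So we can choose $c$ with no common isotropic subspace of
dimension $w$. Let $G=G(c)$. It has class two and order
$p^{d+2\ell}=p^{2k^2+8k+4}$.

An elementary abelian subgroup of $G$ maps to a common isotropic subspace of $V$,
with kernel contained in $(\Z/p^2)^\ell$. The rank of $G$ is therefore at most
$(w-1)+\ell=4k+2$.

The vectors $\xi,F\xi,\dotsc,F^{m-1}\xi$ are independent, and $H^1(V)$ spans the
dual of $\overline V$. So there are $x_1,\dotsc,x_m\in H^1(V)$ for which
\[
\det\bigl(x_a(F^i\xi)\bigr)=\det\bigl(x_a(\xi)^{p^i}\bigr)\neq0,
\]
where $1\leq a\leq m$ and $0\leq i<m$. The value at $\xi$ of
$\Delta(x_1,\dotsc,x_m)\in S$ is this determinant if $p$ is odd, and its square
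if $p=2$. The degree of this class is $D_m<2p^m$. Theorem~\ref{main-C} now shows
that $\Delta(x_1,\dotsc,x_m)\neq0$ in $H^*(G)$.

Proposition~\ref{prop-criterion} supplies a class $z\in N_m(BG)$ of degree $m$
with annihilator $I_m$. This proves~(1), and (2) follows from the definition of
$N_m$. Proposition~\ref{prop-N}(a) gives $\pd BP_*(BG)\geq m$.

Finally, $(MU_*)_{(p)}$ is free over $BP_*$, and $MU_*(BG)_{(p)}$ is a direct sum
of suspensions of $BP_*(BG)$. A projective resolution of $MU_*(BG)$ localizes to
a $BP_*$-projective resolution of that sum, so its length is at least $m$. This
proves~(3).
\end{proof}

We end by noting the limits of the method. For $p$ odd, a theorem of Thompson
says that a $p$-group of rank $r$ can be generated by $r(r+1)/2$
elements~\cite[III.12.3]{Hu}. Thus quadratic growth is the most that
Proposition~\ref{prop-criterion} can produce for such groups. We do not know
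whether $\pd BP_*(BG)$ is bounded above by a quadratic function of the rank. Our
examples are not abelian, and for the groups in Gonz\'alez's question we obtain
only the lower bound of Theorem~\ref{main-A}.

\end{document}
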